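\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Eddy current damping of a moving domain wall in an arbitrary
cross section: sharp bounds beyond the quasistatic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eddy currents around a moving domain wall lag behind its motion,
so that the wall feels a pressure with memory and acquires a negative
effective mass. This pressure is known for a rigid wall at the center
of a rectangular bar. Here we treat a plane wall at any position, with
any velocity profile, in a sample of any cross section. We prove that
the Laplace transform of the response function lies between two
explicit functions, to all orders in the permeability, and that both
bounds are attained. The damping coefficient alone then fixes a
minimum magnitude for the negative mass, while the sample dimensions
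fix a maximum for the memory time. We also show that, in the mean
field model of Barkhausen noise with the full response function, the
time asymmetry has the same sign at all frequencies and in all
geometries.
\end{abstract}
\maketitle

\section{Introduction}

The magnetization of a soft metallic ferromagnet changes through
sudden jumps of the domain walls, which are recorded as Barkhausen
noise. During a jump the wall is slowed down mainly by the eddy
currents it induces \cite{wsk}. Taking this drag proportional to the
wall velocity leads to the model of Alessandro, Beatrice, Bertotti and
Montorsi (ABBM) \cite{abbm}, which accounts for much of the observed
statistics \cite{review}.

The ABBM signal is invariant under time reversal, while the measured
one often is not. The asymmetry appears in third order spectra
\cite{petta} and in the average pulse shape \cite{mehta}. Zapperi
{\it et al.} \cite{nature} traced the skewed pulses to the finite
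diffusion time of the eddy currents, whose contribution to the wall
mass had been studied by Bishop \cite{bishop}. Colaiori, Durin and
Zapperi \cite{cdz} computed the retarded pressure on a rigid wall at
the center of a rectangular bar, and extracted from it a damping
coefficient $\Gamma$, a negative mass $M$ and a time
$\tau=|M|/\Gamma$. Their solution gives values of $\tau/\sigma\mu$
between 3 and 10\% of the square of the shorter side, where $\sigma$
is the conductivity and $\mu$ the permeability.

Later work has concentrated on the noise. Dobrinevski, Le Doussal and
Wiese \cite{dlw} reduced the ABBM model with memory to a deterministic
nonlinear equation, and obtained most of their explicit results for a
single exponential relaxation. Baldassarri and Puglisi \cite{bp}
recently built a solvable asymmetric model on a different mechanism,
noting that the eddy current one is hard to treat analytically. As far
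as we know, the dependence of the retarded pressure on geometry is
still known only from particular solutions. These do not cover a
general cross section, nor do they tell how weak or how strong the
memory can be.

In this paper we answer this question for every plane wall. Let $a$ be
the width of the sample in the direction of motion, $I$ the saturation
magnetization, and $\hat f(s)$ the Laplace transform of the response
function. In its simplest form, our main result is that for all $s>0$
\begin{equation}
\frac{\tanh(a\sqrt{\sigma\mu s}/2)}{a\sqrt{\sigma\mu s}/2}
\le\frac{\hat f(s)}{\Gamma}\le
\frac{\tanh(a_*\sqrt{\sigma\mu s}/2)}{a_*\sqrt{\sigma\mu s}/2}\,,
\qquad a_*=\frac{\Gamma}{\sigma I^2}\le a\,,
\label{simple}
\end{equation}
whatever the cross section, the wall position and the velocity
profile. Neither side can be improved without further information on
the sample. We also obtain sharp refinements that include the
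thickness and the wall position. The proof combines two classical
tools, Carleman's differential inequality \cite{carleman} and Jacobi's
multiplicative variation of a solution.

Sections II and III give the field and the pressure in a general
sample. Section IV describes how the field decays away from the wall,
and Sec.~V derives the bounds. Their consequences for damping and mass
are drawn in Sec.~VI, and the asymmetry of the noise is treated in
Sec.~VII. Section VIII contains our conclusions. Some elementary
inequalities and the sums for a cylindrical wire are left to two
appendices.

\section{The eddy current field in an arbitrary cross section}

We take a sample that is infinite along the magnetization axis $z$.
Its cross section $\Omega$ is any bounded open set of the $xy$ plane,
with no assumption of symmetry, convexity or smoothness. The wall
occupies the intersection $S$ of $\Omega$ with the line $x=0$, of
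length $L>0$. The sample lies in $-l_-<x<l_+$, with $a=l_++l_-$, and
every segment parallel to the wall and contained in $\Omega$ has
length at most $b$.

The point $y$ of the wall moves with velocity $v(t)g(y)$, where $g$ is
real and $\int_Sg^2dy=L$. A rigid wall has $g=1$, and other profiles
describe bowing. As in Ref.~\cite{cdz}, we neglect displacement
currents and consider small displacements, so that the source stays at
$x=0$. The eddy current field $H(x,y,t)\hat z$ then obeys
\begin{equation}
\sigma\mu\,\partial_tH-\nabla^2H=-2\sigma I\,v(t)\,g(y)\,\delta(x)\,,
\label{maxwell}
\end{equation}
with $H=0$ on the surface. The delta function expresses the Faraday
condition across the wall.

For a motion $v\propto e^{st}$ with $s\ge0$, the solution is
$H=-2\sigma Iv\,u_p$, where $p=\sigma\mu s$ and
$(p-\nabla^2)u_p=g\delta(x)$. More precisely, $u_p$ is the unique
function in the space $H_0^1(\Omega)$, of finite energy fields
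vanishing on the surface, such that
\begin{equation}
\int_\Omega(\nabla u_p\cdot\nabla w+p\,u_pw)=\int_Sgw\,dy
\label{weak}
\end{equation}
for all $w$ in that space. We extend $u_p$ by zero outside the sample,
and define
\begin{equation}
{\cal E}_p[w]=\int_\Omega(|\nabla w|^2+pw^2)\,,\qquad
E_p=\int_Sgu_p\,dy={\cal E}_p[u_p]>0\,.
\end{equation}
The Schwarz inequality applied to Eq.~(\ref{weak}) gives, for any
nonzero trial field,
\begin{equation}
E_p\ge\frac{\left(\int_Sgw\,dy\right)^2}{{\cal E}_p[w]}\,.
\label{var}
\end{equation}

\section{Retarded pressure, damping and effective mass}

The pressure conjugate to $v$ is $P=(2I/L)\int_SgH\,dy$. We expand $H$
in the normalized Dirichlet eigenfunctions $\psi_j$ of $-\nabla^2$,
with eigenvalues $0<\epsilon_1\le\epsilon_2\le\dots$, and set
$c_j=\int_Sg\psi_jdy$. Each amplitude obeys
$\sigma\mu\dot H_j+\epsilon_jH_j=-2\sigma Ic_jv$, so that
\begin{equation}
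P(t)=-\int_0^\infty dt'f(t')\,v(t-t')\,,\qquad
f(t)=\sum_j\frac{\Gamma_j}{\tau_j}e^{-t/\tau_j}\,,
\label{pressure}
\end{equation}
with $\tau_j=\sigma\mu/\epsilon_j$ and
$\Gamma_j=4\sigma I^2c_j^2/(L\epsilon_j)\ge0$. The Laplace transform
of the response function is
\begin{equation}
\hat f(s)=\sum_j\frac{\Gamma_j}{1+s\tau_j}=\frac{4\sigma I^2}{L}E_p\,.
\label{fs}
\end{equation}
Writing $\hat f(s)=\Gamma+Ms+O(s^2)$, we identify
\begin{equation}
\Gamma=\sum_j\Gamma_j=\frac{4\sigma I^2}{L}E_0\,,\qquad
M=-\sum_j\Gamma_j\tau_j=-\frac{4\sigma^2\mu I^2}{L}\int_\Omega u_0^2\,.
\label{GM}
\end{equation}
The mass is thus negative in every geometry. Taylor's formula in
Eq.~(\ref{pressure}) also bounds the error of the first order
description:
\begin{equation}
|P+\Gamma v+M\dot v|\le|M|\,\tau_1\sup_{t'\le t}|\ddot v(t')|\,.
\end{equation}

At real frequency, $\hat f(i\omega)=\Gamma(\omega)+i\omega M(\omega)$,
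with
\begin{equation}
\Gamma(\omega)=\sum_j\frac{\Gamma_j}{1+\omega^2\tau_j^2}\,,\qquad
M(\omega)=-\sum_j\frac{\Gamma_j\tau_j}{1+\omega^2\tau_j^2}\,.
\label{omega}
\end{equation}
For $\omega>0$, $\Gamma(\omega)$ is strictly decreasing and
$\omega^2|M(\omega)|$ is strictly increasing. Moreover, since
$1\le(1+z)^2/(1+z^2)\le2$ for $z\ge0$,
\begin{equation}
\hat f(\omega)\le\Gamma(\omega)+\omega|M(\omega)|\le2\hat f(\omega)\,.
\end{equation}
Bounds at real $s$ therefore also control the response to periodic
motion, within a factor of two.

\section{Decay of the field away from the wall}

The modes $\psi_j$ are in general unknown. We avoid them by studying
the field through two functions of $x$ alone,
\begin{equation}
N(x)^2=\int u_p^2\,dy\,,\qquad
e(x)=\int(|\nabla u_p|^2+pu_p^2)\,dy\,,
\end{equation}
with $N\ge0$. Taking $w=\zeta(x)u_p$ in Eq.~(\ref{weak}), with $\zeta$
smooth, gives $\int\zeta e\,dx+\frac12\int\zeta'(N^2)'dx=\zeta(0)E_p$,
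that is
\begin{equation}
\tfrac12(N^2)''=e-E_p\,\delta(x)\,.
\label{balance}
\end{equation}
In particular $(N^2)'$ is absolutely continuous on each side of the
wall.

This identity gives $\tau$ a simple meaning. At $p=0$, $e(x)$ is
proportional to the Joule heat released at distance $x$ from the wall.
Multiplying Eq.~(\ref{balance}) by $x$ and by $x^2$ and integrating,
we find $\int xe\,dx=0$ and $\int x^2e\,dx=\int_\Omega u_0^2$. Hence
\begin{equation}
\tau=\sigma\mu\,\frac{\int x^2e\,dx}{\int e\,dx}\,.
\label{variance}
\end{equation}
The heat profile is always centered on the wall, and $\tau/\sigma\mu$
is its variance.

Returning to $p\ge0$, we define the logarithmic slopes
$m_\pm=\mp N'(0^\pm)/N(0)$. The jump in Eq.~(\ref{balance}) and the
Schwarz inequality on the wall give
\begin{equation}
E_p=N(0)^2(m_++m_-)\,,\qquad E_p^2\le L\,N(0)^2\,,
\label{jump}
\end{equation}
where the second relation ensures $N(0)>0$.

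Now fix any $\kappa$ with $0\le\kappa\le\pi/b$, and let
$\Lambda=\sqrt{\kappa^2+p}$. The field vanishes at the ends of every
chord parallel to the wall, so Wirtinger's inequality gives
$\int(\partial_yu_p)^2dy\ge\kappa^2N^2$. The Schwarz inequality gives
$\int(\partial_xu_p)^2dy\ge N'^2$. For $x\ne0$, Eq.~(\ref{balance})
then reads $NN''+N'^2=e\ge N'^2+\Lambda^2N^2$, so that
\begin{equation}
N''\ge\Lambda^2N\qquad\mbox{wherever }N>0\,.
\label{carleman}
\end{equation}
This is Carleman's inequality for our problem. We compare $N$ with the
solutions of the corresponding equation,
\begin{equation}
Y_p(x;l)=\frac{\sinh\Lambda(l-x)}{\sinh\Lambda l}\,,\qquad
Z_p(l)=-\partial_xY_p(0;l)=\Lambda\coth\Lambda l\,,
\end{equation}
which reduce to $1-x/l$ and $1/l$ when $\Lambda=0$. We argue for
$x>0$; the other side is identical.

The difference $\Delta=N-N(0)Y_p(x;l_+)$ vanishes at $0$ and at $l_+$.
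On a maximal interval where $\Delta>0$, it would be convex by
Eq.~(\ref{carleman}) and zero at both ends, which is impossible.
Therefore
\begin{equation}
N(\pm x)\le N(0)Y_p(x;l_\pm)\quad(0\le x\le l_\pm)\,,\qquad
m_\pm\ge Z_p(l_\pm)\,.
\label{above}
\end{equation}

For an estimate from below, take $p>0$. Since $Z_p(l)$ decreases from
$\infty$ to $\Lambda$, there are unique lengths $h_\pm$ with
$Z_p(h_\pm)=m_\pm$. The difference $\Delta=N-N(0)Y_p(x;h_+)$ has zero
value and zero slope at $x=0^+$. As long as $N>0$ it is thus given by
\begin{equation}
\Delta(x)=\int_0^xdx'\,\frac{\sinh\Lambda(x-x')}{\Lambda}
\left[N''(x')-\Lambda^2N(x')\right]\ge0\,.
\end{equation}
It follows that $N$ cannot vanish before $h_+$, and that
\begin{equation}
N(\pm x)\ge N(0)Y_p(x;h_\pm)\quad(0\le x\le h_\pm)\,.
\label{below}
\end{equation}

\section{Bounds on the pressure to all orders in the permeability}

We now relate the response at two rates $p$ and $q$, by deforming the
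exact field at the first rate into a trial field for the second. Let
$\theta(x)$ be bounded and Lipschitz, with $\theta(0)=1$. We have
$|\nabla(\theta u_p)|^2=\nabla u_p\cdot\nabla(\theta^2u_p)
+\theta'^2u_p^2$. Equation (\ref{weak}) with $w=\theta^2u_p$ then
gives ${\cal E}_q[\theta u_p]=E_p+J$, and Eq.~(\ref{var}) yields
\begin{equation}
E_q\ge\frac{E_p^2}{E_p+J}\,,\qquad
J=\int\left[\theta'^2+(q-p)\theta^2\right]N^2dx\,.
\label{trial}
\end{equation}
Here $N$ is always the profile of the starting field $u_p$.

On each side of the wall we choose a length $l$ and set
$\theta=Y_q(|x|;l)/Y_p(|x|;l)$ for $|x|<l$, keeping $\theta$ constant
beyond. This ratio has a smooth positive limit at $|x|=l$, because
both functions vanish linearly there. Integration by parts shows that
\begin{align}
\int_0^l\left[Y_q'^2+(\kappa^2+q)Y_q^2\right]dx&=Z_q(l)\,,\nonumber\\
\int_0^l\left[Y_p'(\theta^2Y_p)'+(\kappa^2+p)\theta^2Y_p^2\right]dx
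&=Z_p(l)\,.\nonumber
\end{align}
Subtracting, and using $Y_q=\theta Y_p$, we get
\begin{equation}
\int_0^l\left[\theta'^2+(q-p)\theta^2\right]Y_p^2\,dx=Z_q(l)-Z_p(l)\,.
\label{oned}
\end{equation}

We shall need the following properties, valid for $p>0$ and proved in
Appendix~A:
\begin{itemize}
\item[(i)] $Z_p$ and $Z_0$ are decreasing and convex in $l$;
\item[(ii)] $0\le Z_p-Z_0\le\sqrt p$;
\item[(iii)] $Z_p/Z_0$ is increasing in $l$;
\item[(iv)] as $l$ varies, $Z_0$ is a concave function of $Z_p$;
\item[(v)] $Z_p-Z_0$ is concave in $l$.
\end{itemize}

For the lower bound we start from the static field $u_0$, with target
rate $q>0$ and lengths $l_\pm$. The bracket in $J$ is positive, so
Eqs.~(\ref{above}) and (\ref{oned}) give
$J\le N(0)^2\sum_\pm[Z_q(l_\pm)-Z_0(l_\pm)]$. Equations (\ref{jump})
and (\ref{above}) give $N(0)^2\le E_0/\sum_\pm Z_0(l_\pm)$. Inserting
both in Eq.~(\ref{trial}), we obtain
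\begin{equation}
\frac{E_q}{E_0}\ge\frac{Z_0(l_+)+Z_0(l_-)}{Z_q(l_+)+Z_q(l_-)}
\ge\frac{Z_0(a/2)}{Z_q(a/2)}\,.
\label{lower}
\end{equation}
The last step uses $\sum_\pm Z_0(l_\pm)\ge2Z_0(a/2)$, from (i), and
$\sum_\pm(Z_q-Z_0)(l_\pm)\le2(Z_q-Z_0)(a/2)$, from (v).

The same static estimates show that
$E_0/L\le N(0)^2/E_0\le1/[2Z_0(a/2)]$. There is therefore a unique
effective width $a_*\le a$ such that $E_0/L=1/[2Z_0(a_*/2)]$. It is
determined by the damping coefficient through
\begin{equation}
\Gamma=\frac{2\sigma I^2}{\kappa}\tanh\frac{\kappa a_*}{2}\,.
\label{astar}
\end{equation}

For the upper bound we go in the opposite direction. We start from
$u_p$ with $p>0$, with target rate $q=0$ and lengths $h_\pm$. For
$0<x<h_+$ we have $\theta'/\theta=(Z_p-Z_0)(h_+-x)$, and similarly on
the other side. By (ii), the bracket $\theta'^2-p\theta^2$ is now
nowhere positive. We may thus drop the regions beyond $h_\pm$ and use
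the estimate from below, Eq.~(\ref{below}), to get
$J\le N(0)^2\sum_\pm[Z_0(h_\pm)-Z_p(h_\pm)]$. Since
$E_p=N(0)^2\sum_\pm Z_p(h_\pm)$, Eq.~(\ref{trial}) becomes
\begin{equation}
\frac{E_0}{E_p}\ge\frac{Z_p(h_+)+Z_p(h_-)}{Z_0(h_+)+Z_0(h_-)}
\ge\frac{Z_p(h)}{Z_0(h)}\,,
\end{equation}
where $h$ is defined by $2Z_p(h)=Z_p(h_+)+Z_p(h_-)$ and the last step
is (iv).

It remains to eliminate the unknown length $h$. By Eq.~(\ref{jump}),
$2Z_p(h)=E_p/N(0)^2\le L/E_p$. Hence there is a length $h_1\le h$ with
$2Z_p(h_1)=L/E_p$, and (iii) gives
\begin{equation}
E_0\ge E_p\frac{Z_p(h_1)}{Z_0(h_1)}=\frac{L}{2Z_0(h_1)}\,.
\end{equation}
Comparison with the definition of $a_*$ shows that $h_1\le a_*/2$, and
therefore $E_p\le L/[2Z_p(a_*/2)]$.

Collecting the two estimates, for every cross section, wall position
and profile, every $s>0$ and every $0\le\kappa\le\pi/b$,
\begin{equation}
\Phi_a(s)\le\frac{\hat f(s)}{\Gamma}\le\Phi_{a_*}(s)\,,\qquad
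\Phi_a(s)=\frac{\kappa\tanh(\Lambda a/2)}{\Lambda\tanh(\kappa a/2)}\,,
\qquad\Lambda^2=\kappa^2+\sigma\mu s\,.
\label{main}
\end{equation}
The choice $\kappa=0$ is Eq.~(\ref{simple}). When the wall position is
known, the first inequality in Eq.~(\ref{lower}) sharpens the left
side.

To see that the bounds are attained, consider a rectangle with
$0<y<b$, and write $g=\sum_{n\ge1}g_n\sqrt2\sin(n\pi y/b)$, with
$\sum_ng_n^2=1$. Separation of variables gives
\begin{equation}
\hat f(s)=4\sigma I^2\sum_{n\ge1}
\frac{g_n^2}{\Lambda_n(\coth\Lambda_nl_++\coth\Lambda_nl_-)}\,,\qquad
\Lambda_n^2=\frac{n^2\pi^2}{b^2}+\sigma\mu s\,.
\label{rectangle}
\end{equation}
For $g=1$ and $l_+=l_-$ this is the result of Ref.~\cite{cdz}. For the
lowest bowing mode, $g_1=1$, and $\kappa=\pi/b$, the first inequality
in Eq.~(\ref{lower}) is an equality at every wall position. If the
wall is also central, $a_*=a$ and both sides of Eq.~(\ref{main}) are
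equalities for all $s$. The same statements hold for a rigid wall,
with $\kappa=0$, in the limit $b/a\to\infty$.

Both sides of Eq.~(\ref{main}) decay as $s^{-1/2}$. In no geometry,
then, does the eddy current drag have an instantaneous part, and no
finite sum of exponentials describes it at high rates.

\section{Dependence of damping and mass on the cross section and on
the wall position}

The three members of Eq.~(\ref{main}) equal one at $s=0$. Comparing
their slopes there, we find
\begin{equation}
T(a_*)\le\frac{\tau}{\sigma\mu}\le T(a)\,,\qquad
T(a)=\frac{1}{2\kappa^2}\left(1-\frac{\kappa a}{\sinh\kappa a}\right).
\label{taubound}
\end{equation}
For $\kappa=0$, $T(a)=a^2/12$ and $a_*=\Gamma/\sigma I^2$, so that the
left inequality becomes
\begin{equation}
|M|\ge\frac{\mu\,\Gamma^3}{12\,\sigma I^4}\,.
\label{massbound}
\end{equation}
This relation contains no geometrical parameter. At given damping, a
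rigid wall at the center of a thin slab ($a\ll b$) has the smallest
possible $|M|$, and no shaping of the sample can reduce it further.

In the other direction, we use Eq.~(\ref{lower}) with $\kappa=0$,
where $Z_p(l)=1/l+pl/3+O(p^2)$, and Eq.~(\ref{taubound}) with
$\kappa=\pi/b$. This gives
\begin{equation}
\tau\le\sigma\mu\min\left(\frac{l_+l_-}{3},\frac{b^2}{2\pi^2}\right)
\le\sigma\mu\min\left(\frac{a^2}{12},\frac{b^2}{2\pi^2}\right).
\label{taumax}
\end{equation}
By Eq.~(\ref{rectangle}), none of these constants can be lowered. The
smaller dimension thus limits the memory in every cross section, and
the largest coefficient found in Ref.~\cite{cdz}, $1/12$, is the
absolute maximum.

The lower end of the range found there does not extend in the same
way. A rigid wall in a thin slab has $\tau=\sigma\mu l_+l_-/3$, which
vanishes as the wall approaches the surface. A general lower bound
needs more than the sample dimensions, and Eq.~(\ref{massbound}) shows
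that $\Gamma$ suffices.

Table \ref{tab} compares the bounds with exact values for rigid
central walls. For the wide strip and the square rod the upper bound
exceeds the exact value by about 5\%.

\begin{table}[h]
\begin{tabular}{|l||c|c|c|c|}
\hline
 & $a\ll b$ & $a\gg b$ & square rod & round wire\\
\hline
$\Gamma/(\sigma I^2d)$ & $1$ & $0.543$ & $0.5$ & $0.467$\\
lower bound $T(a_*)/d^2$ & $1/12$ & $0.030$ & $0.024$ & $0.021$\\
exact $\tau/(\sigma\mu d^2)$ & $1/12$ & $0.048$ & $0.035$ & $0.030$\\
upper bound $T(a)/d^2$ & $1/12$ & $0.051$ & $0.037$ & $0.037$\\
\hline
\end{tabular}
\caption{Equation (\ref{taubound}) with $\kappa=\pi/b$ and
$d=\min(a,b)$. The exact values for rectangles follow from the
formulas of Ref.~\cite{cdz} (whose table prints $0.054$ in place of
$0.543$). Those for the wire are derived in Appendix~B.}
\label{tab}
\end{table}

\section{Time asymmetry of the Barkhausen noise}

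We finally insert the full response function in the ABBM model
\cite{nature,dlw}. The wall position $X$, with $v=\dot X$, obeys
\begin{equation}
\eta v(t)+\int_0^\infty dt'f(t')v(t-t')=K(v_0t-X)+W(X)\,.
\label{abbm}
\end{equation}
Here $\eta>0$ is an intrinsic damping, which may be arbitrarily small,
$K>0$ is the demagnetizing stiffness and $v_0>0$ is the driving
velocity. The pinning pressure $W$ is Brownian, with
$\langle[W(X)-W(X')]^2\rangle=2D|X-X'|$. Following Ref.~\cite{dlw}, we
describe the forward motion by writing $dW/dt=\sqrt{2Dv}\,\xi(t)$,
with $\xi$ a unit white noise in the It\^o sense. We let the wall move
uniformly until it meets the disorder at a time $t_0$, and send
$t_0\to-\infty$ in the correlation functions.

Define $\varphi(s)=K+\eta s+s\hat f(s)$. By Eq.~(\ref{fs}), both
$\varphi$ and $\varphi-K$ are complete Bernstein functions. Their
reciprocals are therefore Laplace transforms of completely monotone
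functions (Ref.~\cite{ssv}, Theorem 7.3), which here are bounded by
$1/\eta$. Equation (\ref{abbm}) is then a Volterra square root
equation with a bounded completely monotone kernel. Such an equation
has a nonnegative continuous weak solution with finite moments
(Ref.~\cite{alp}, Theorem 3.6, Example 3.7 and Lemma 3.1). Solving for
the linear part gives
\begin{equation}
\delta v(t)\equiv v(t)-v_0=\int_{t_0}^tdt'R(t-t')\sqrt{2Dv(t')}\,\xi(t')\,,
\label{volterra}
\end{equation}
where $R\ge0$ has Laplace transform $1/\varphi$ and integral $1/K$. We
set $R=0$ at negative times.

Since $\langle v\rangle=v_0$, the stationary covariance $C_2$ has
Fourier transform $2Dv_0/|\varphi(i\omega)|^2$. For the third moment,
let $\mathcal M_k(t)$ be the integral in Eq.~(\ref{volterra}) with
kernel $R(t_k-t')$ and upper limit $t$. This is a martingale with zero
mean and final value $\delta v(t_k)$, so that
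$\langle v(t)\mathcal M_k(t)\rangle=\langle\delta v(t)\delta
v(t_k)\rangle$. It\^o's formula for the product
$\mathcal M_1\mathcal M_2\mathcal M_3$ then gives, for
$t_0\to-\infty$,
\begin{equation}
\langle\delta v(t_1)\delta v(t_2)\delta v(t_3)\rangle=
2D\int dt\,R(t_1-t)R(t_2-t)C_2(t_3-t)+\mbox{cyclic}\,.
\end{equation}
We write the left side as
$(2\pi)^{-2}\int d\omega_1d\omega_2\,B\,e^{i\sum_k\omega_kt_k}$, with
$\omega_1+\omega_2+\omega_3=0$. In terms of
$\varphi_k=\varphi(i\omega_k)$, the bispectrum $B$ is
\begin{equation}
B=\frac{4D^2v_0}{|\varphi_1\varphi_2\varphi_3|^2}\;\Sigma^*\,,\qquad
\Sigma=\varphi_1\varphi_2+\varphi_2\varphi_3+\varphi_3\varphi_1\,.
\label{bispectrum}
\end{equation}
Third cumulants with this tree structure are known for branching point
processes \cite{jhr}, and a nonzero ${\rm Im}\,B$ is an established
test of time irreversibility \cite{hinich,kresin}. What the eddy
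currents add is a definite sign.

Indeed, $\varphi(i\omega)=\alpha(\omega)+i\beta(\omega)$, with
$\alpha=K+\omega^2|M(\omega)|$ and $\beta=\omega[\eta+\Gamma(\omega)]$.
Take $\omega_1,\omega_2>0$, and let the indices $1$, $2$, $12$ denote
values at $\omega_1$, $\omega_2$, $\omega_1+\omega_2$. Using
$\varphi_3=\alpha_{12}-i\beta_{12}$ and rearranging, we get
\begin{equation}
{\rm Im}\,\Sigma=(\alpha_{12}-\alpha_1)\beta_1
+(\alpha_{12}-\alpha_2)\beta_2
+(\alpha_1+\alpha_2)(\beta_1+\beta_2-\beta_{12})\,.
\label{sign}
\end{equation}
By Eq.~(\ref{omega}), $\alpha$ is strictly increasing, so the first
two terms are positive. Also $\beta/\omega$ is strictly decreasing, so
that $\beta_{12}<\beta_1+\beta_2$ and the third term is positive too.
Therefore
\begin{equation}
{\rm Im}\,B<0\qquad\mbox{for all }\omega_1,\omega_2>0\,,
\label{asym}
\end{equation}
for every geometry, driving rate and disorder strength. Without
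memory, $\alpha$ is constant, $\beta$ is linear and $B$ is real.

To interpret this sign, let $V$ be the velocity smoothed by a Gaussian
window of any width, with transfer function $\chi(\omega)>0$. Then
\begin{equation}
\langle\dot V^3\rangle=\int\frac{d\omega_1d\omega_2}{(2\pi)^2}\,
\chi(\omega_1)\chi(\omega_2)\chi(\omega_3)\,
\omega_1\omega_2\omega_3\,{\rm Im}\,B>0\,.
\end{equation}
The integrand is positive for $\omega_1,\omega_2>0$, and the other
sectors follow by permuting the frequencies or reversing all their
signs. In this sense the signal rises steeply and decays slowly at
every time resolution.

The geometrical bounds also limit the size of the effect. Expanding
Eq.~(\ref{sign}) at low frequency, where $\Sigma\to3K^2$, we obtain
\begin{equation}
\lim_{\omega_1,\omega_2\to0^+}
\frac{-\arg B}{\omega_1\omega_2(\omega_1+\omega_2)}
=\frac{(\eta+\Gamma)|M|+2K\sum_j\Gamma_j\tau_j^2}{K^2}
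\ge\frac{\mu\,\Gamma^4}{12\,\sigma I^4K^2}\,,
\end{equation}
where the last step is Eq.~(\ref{massbound}).

\section{Comments and conclusions}

The memory of the eddy current drag on a plane wall can be controlled
without solving the Maxwell equations in the given sample. The
normalized response is enclosed between those of two rectangular bars,
one with the width of the sample and one with its damping coefficient.
The rectangular solution of Ref.~\cite{cdz}, extended to a bowing
wall, thus turns out to be extremal among all cross sections. To first
order in $\mu$, this yields the best possible lower bound on $|M|$ in
terms of $\Gamma$, and the best possible upper bounds on $\tau$ in
terms of the sample dimensions.

The link between negative mass and asymmetric noise also holds beyond
first order. Two monotonicity properties of the exact response fix the
sign of the imaginary bispectrum at all frequencies. This quantity can
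be measured on the stationary signal, without the threshold needed to
define individual pulses.

The bounds assume uniform $\sigma$ and $\mu$, translation invariance
along $z$, and small displacements of a single plane wall. We have not
extended them to strongly curved walls or to several walls. The result
on the noise refers to the wall velocity in the mean field model,
whereas a pickup coil also collects the flux of the eddy field. It
does not determine the average pulse shape at fixed duration, which
remains an open problem for the full response function.

\appendix

\section{Properties of the function $Z_p(l)$}

We take $0<\kappa<\Lambda$; the case $\kappa=0$ follows as a limit.
Primes denote derivatives with respect to $l$. Property (i) is read
from
\begin{equation}
Z_p'=-\frac{\Lambda^2}{\sinh^2\Lambda l}\,,\qquad
Z_p''=\frac{2\rho(\Lambda l)}{l^3}\,,\qquad
\rho(z)=\frac{z^3\cosh z}{\sinh^3z}\,.
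\end{equation}

The function $\Lambda\coth\Lambda l$ increases with $\Lambda$, while
$\Lambda\coth\Lambda l-\Lambda=2\Lambda/(e^{2\Lambda l}-1)$ decreases.
Hence $0\le Z_p-Z_0\le\Lambda-\kappa\le\sqrt p$, which is (ii).

Next, $(\ln Z_p)'=-2\Lambda/\sinh2\Lambda l$ increases with $\Lambda$,
which proves (iii).

For (iv), we note that
\begin{equation}
\frac{dZ_0}{dZ_p}=
\left(\frac{\kappa\sinh\Lambda l}{\Lambda\sinh\kappa l}\right)^2
\end{equation}
has logarithmic derivative $2(Z_p-Z_0)\ge0$ with respect to $l$. This
slope increases with $l$, and therefore decreases with $Z_p$.

Finally, $(Z_p-Z_0)''=2[\rho(\Lambda l)-\rho(\kappa l)]/l^3$, so (v)
holds if $\rho$ is decreasing. The logarithmic derivative of $\rho$ is
$3/z+\tanh z-3\coth z$. With $w=2z$, it has the sign of
\begin{equation}
3\sinh w-w(2+\cosh w)=-\sum_{n\ge2}\frac{2n-2}{(2n+1)!}\,w^{2n+1}<0\,.
\end{equation}

\section{Sum of the series for a cylindrical wire}

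Consider a rigid wall along a diameter of the unit disk, and polar
coordinates $(r,\vartheta)$ with $\vartheta$ measured from the wall.
All sums over $n$ run over $n=2,4,6,\dots$. The source is
$(1+2\sum_n\cos n\vartheta)/\pi r$, and the static field is
\begin{equation}
u_0=\frac{1-r}{\pi}+\frac2\pi\sum_n\frac{r-r^n}{n^2-1}\cos n\vartheta\,.
\end{equation}
Integrating along the wall,
\begin{equation}
E_0=\frac1\pi+\frac2\pi\sum_n\frac1{(n+1)^2}=\frac\pi4-\frac1\pi\,.
\end{equation}
Using $\int_0^1(r-r^n)^2r\,dr=(n-1)^2/[4(n+1)(n+3)]$, we also have
\begin{equation}
\int_\Omega u_0^2=\frac1{6\pi}+\frac1\pi\sum_n\frac1{(n+1)^3(n+3)}
=\frac1\pi\left(\frac{7\zeta(3)}{16}-\frac{\pi^2}{32}-\frac1{24}\right),
\end{equation}
where the sum follows from the decomposition
\begin{equation}
\frac1{j^3(j+2)}=\frac1{2j^3}-\frac1{4j^2}
+\frac18\left(\frac1j-\frac1{j+2}\right)
\end{equation}
for odd $j=n+1$. Rescaling to a wire of diameter $d$, Eq.~(\ref{GM})
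gives
\begin{equation}
\Gamma=\left(\frac\pi4-\frac1\pi\right)\sigma I^2d\,,\qquad
\tau=\frac{\sigma\mu d^2}{4E_0}\int_\Omega u_0^2
\simeq0.030\,\sigma\mu d^2\,.
\end{equation}

\begin{thebibliography}{99}

\bibitem{wsk} H. J. Williams, W. Shockley, and C. Kittel, Phys. Rev.
{\bf 80}, 1090 (1950).

\bibitem{abbm} B. Alessandro, C. Beatrice, G. Bertotti, and
A. Montorsi, J. Appl. Phys. {\bf 68}, 2901 (1990).

\bibitem{review} F. Colaiori, Adv. Phys. {\bf 57}, 287 (2008).

\bibitem{petta} J. R. Petta, M. B. Weissman, and G. Durin, Phys. Rev.
E {\bf 57}, 6363 (1998).

\bibitem{mehta} A. P. Mehta, A. C. Mills, K. A. Dahmen, and
J. P. Sethna, Phys. Rev. E {\bf 65}, 046139 (2002).

\bibitem{nature} S. Zapperi, C. Castellano, F. Colaiori, and G. Durin,
Nature Phys. {\bf 1}, 46 (2005).

\bibitem{bishop} J. E. L. Bishop, J. Phys. D {\bf 13}, L15 (1980).

\bibitem{cdz} F. Colaiori, G. Durin, and S. Zapperi, Phys. Rev. B
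{\bf 76}, 224416 (2007); arXiv:0706.2122.

\bibitem{dlw} A. Dobrinevski, P. Le Doussal, and K. J. Wiese, Phys.
Rev. E {\bf 88}, 032106 (2013); arXiv:1304.7219.

\bibitem{bp} A. Baldassarri and A. Puglisi, arXiv:2606.07268 (2026).

\bibitem{carleman} T. Carleman, C. R. Acad. Sci. Paris {\bf 196}, 995
(1933).

\bibitem{ssv} R. L. Schilling, R. Song, and Z. Vondra\v cek,
{\it Bernstein Functions: Theory and Applications}, 2nd ed.
(De Gruyter, Berlin, 2012).

\bibitem{alp} E. Abi Jaber, M. Larsson, and S. Pulido, Ann. Appl.
Probab. {\bf 29}, 3155 (2019); arXiv:1708.08796.

\bibitem{jhr} S. Jovanovi\'c, J. Hertz, and S. Rotter, Phys. Rev. E
{\bf 91}, 042802 (2015).

\bibitem{hinich} M. J. Hinich and P. Rothman, Macroecon. Dyn. {\bf 2},
72 (1998).

\bibitem{kresin} C. Kresin, Y. Tang, B. Baeumer, and T. Wang,
arXiv:2605.13004 (2026).

\end{thebibliography}

\end{document}
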